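\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\rm E}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Ms}{M_{\odot}}
\begin{document}

\begin{center}
{\Large \bf MASS SPECTRUM OF BARYON RICH BUBBLES\\[.05in]
FROM PHASE TRANSITIONS DURING INFLATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The mass spectrum of the baryon rich bubbles that are formed when the
inflaton briefly unlocks an Affleck-Dine field is calculated. The
nonlinear Langevin equation is used together with the spatial correlations
of the noise. For a general potential the spectrum of rare bubbles is
shown to be exponential, $dn/dM\propto \exp(-M/M_0)$, rather than
log-normal, and $M_0$ is expressed through one classical trajectory. An
explicit upper bound on the probability of large bubbles is derived, which
holds at any abundance and to all orders in the self-interaction. It
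excludes a log-normal tail if the field is confined near the origin before
the window opens. Consequences for primordial black holes are discussed.
\end{abstract}

\section{Introduction \label{intr}}

Primordial black holes are very often assumed to have the mass spectrum
\begin{equation}
{dn\over dM}=C\exp\left[-\gamma\ln^2(M/M_1)\right].
\label{logn}
\end{equation}
This form goes back to the model of Dolgov and Silk~\cite{ds}, where a
scalar baryon of the Affleck-Dine type~\cite{ad} is coupled to the
inflaton. The coupling frees the field for a short time. In rare regions it
escapes to large values, and these regions become bubbles with a large
baryon or antibaryon number. In ref.~\cite{d01} the spectrum (\ref{logn}),
with $C$, $\gamma$ and $M_1$ left free, was used to obtain both dark matter
and super-heavy black holes. It is still presented as the prediction of the
model~\cite{d26,rev26}.

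The existing derivations follow the field at one point of space and
assign to a bubble the size of the horizon at the moment when a threshold
is crossed. Eq.~(\ref{logn}) was obtained in this way, with the effective
mass expanded around its minimum~\cite{ds,dkk}. The more detailed
calculations of refs.~\cite{hk,kkmn} give other spectra, but they use a
quadratic potential and the same rule for the size. This rule is applied
also to other spectator fields~\cite{maeso}. Stochastic trees~\cite{trees}
treat nonlinear dynamics numerically, with space replaced by a branching
structure.

Here we keep the self-interaction and the actual geometry of the bubbles,
and obtain two results. First, when the bubbles are rare their spectrum is
exponential, eq.~(\ref{law}), with a calculable slope. Second, whether they
are rare or not, the probability of a large baryon rich region obeys the
bound (\ref{bound}), or the bound (\ref{vbound}) for potentials with
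valleys. Both are exact statements about the stochastic equation on which
the earlier works are based.

The mathematical ideas have known ancestors. An exponential law for the
size of high excursions was found for Gaussian fields by
Nosko~\cite{nosko} and for $\chi^2$ fields by Cao~\cite{cao}, and the
sphericity of rare Gaussian peaks is familiar in cosmology~\cite{bbks}. We
extend that law to a field which is a nonlinear functional of the whole
history of the noise. The bound is a counterpart for nonlinear diffusions
of the H\"older-type inequalities for correlated Gaussian
variables~\cite{cdp}. Its proof combines the differentiation argument of
Gross~\cite{gross} with an equation of the type introduced by
Parisi~\cite{parisi}.

The paper is arranged as follows. The model is formulated in
sec.~\ref{mod}. The spectrum of rare bubbles is found in sec.~\ref{rare}
and the bound on large ones in sec.~\ref{large}. In sec.~\ref{val} we turn
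to flat directions and express the spectrum through the parameters of the
Lagrangian. Black holes are considered in the last section.

\section{Scalar Baryon and the Inflaton Window \label{mod}}

The scalar baryon $\chi=|\chi|e^{i\theta}$ has the potential
\begin{equation}
U=m_{eff}^2|\chi|^2+U_s(\chi),\qquad
m_{eff}^2=m_0^2+\lambda(\Phi-\Phi_1)^2 ,
\label{pot}
\end{equation}
where $\Phi$ is the inflaton. Two standard choices of the self-interaction
are the potential with valleys~\cite{d01} and the Coleman-Weinberg
one~\cite{dkk}:
\begin{equation}
U_s=\lambda_1|\chi|^4(1+\cos4\theta),\qquad
U_s=\lambda_2|\chi|^4\ln(|\chi|^2/\chi_0^2).
\label{us}
\end{equation}
We allow any time-dependent potential with three continuous derivatives. At
very large fields it is regularized so that its second derivatives are
bounded. The value of this bound does not enter our formulae.

Let $\chi=v(\phi_1+i\phi_2)/\sqrt2$, where $v$ is the characteristic field
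scale, and let $N$ be the number of e-folds. We take the Hubble parameter
$H$ to be constant. The long-wave field obeys the Langevin
equation~\cite{star}
\begin{equation}
d\phi({\bf x},N)=b(\phi,N)\,dN+\ep\,dW({\bf x},N),\qquad
b=-{\nabla_\phi U\over3H^2v^2},\qquad \ep={H\over2\pi v}.
\label{lang}
\end{equation}
The two components of the noise are independent, and each has the
correlator $j_0(k|{\bf x}-{\bf x}'|)\,dN$. Here $j_0(z)=\sin z/z$, and
$k=k(N)\propto e^N$ is the comoving coarse-graining wave number.
Equivalently,
\begin{equation}
dW({\bf x},N)=\sqrt{4\pi}\sum_{l,m}j_l(k|{\bf x}|)\,
Y_{lm}(\hat{\bf x})\,dB_{lm}(N),
\label{noise}
\end{equation}
with real harmonics $Y_{lm}$ and independent two-component Brownian motions
$B_{lm}$.

The field starts from $\phi=0$ at an early moment $N_i$. A point is baryon
rich if $h(\phi)>0$ at a moment $N_f$ after the window. We assume that $h$
is continuously differentiable, is positive somewhere, and has
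$\nabla h\neq0$ on the curve $h=0$. This curve may be a threshold
$|\chi|=\chi_c$ or the separatrix of the later classical motion. Without
noise the field is supposed to end in the region $h<0$.

We denote by $\nu$ the fraction of space that is baryon rich. A bubble is a
connected component of this set, and its comoving radius $R$ is defined
through its volume, $4\pi R^3/3$. As its mass we take the horizon mass at
re-entry~\cite{hk},
\begin{equation}
M(R)\approx19\,\Ms\,(R/1\,{\rm pc})^2 .
\label{mr}
\end{equation}
Only the proportionality $M\propto R^2$ matters until sec.~\ref{pbh}.

\section{Rare Bubbles and Their Mass Spectrum \label{rare}}

Bubbles become rare when $\ep\to0$ at fixed $b$, $h$, $N_i$ and $N_f$. For
the potentials (\ref{us}) this is the limit of weak self-coupling,
$\lambda_{1,2}\propto\ep^2$, with $\chi_c$ and $\chi_0$ proportional to
$v$.

The field at a given point is determined by the path
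$\omega(N)=\ep W({\bf x},N)$ at the same point. We write $F(\omega)$ for
the resulting value of $h(\phi(N_f))$. Put
$(\eta,\omega)=\int\eta'\cdot d\omega$, where the prime means $d/dN$, and
let $I>0$ be the minimum of the action $(\omega,\omega)/2$ under the
condition $F\ge0$. On a minimizing path the force $p=\omega'$ satisfies
\begin{equation}
\phi'=b+p,\qquad p'=-(p\cdot\nabla)\,b ,
\label{inst}
\end{equation}
with $h=0$ and $p$ parallel to $\nabla h$ at $N_f$. We define
\begin{equation}
S={I\over\ep^2},\qquad
k_*^2={\int k^2|p|^2dN\over\int|p|^2dN},\qquad
R_0^2={3\over Sk_*^2},\qquad M_0=M(R_0),
\label{par}
\end{equation}
and assume that all minimizing paths give the same $k_*$. This is automatic
if they are related by symmetries.

We will show that for $\ep\to0$ one has $\ln(1/\nu)/S\to1$, the bubbles
become spherical, and their comoving number density is
\begin{equation}
{dn\over dM}={\nu\over\pi^{3/2}R_0^3M_0}\,\exp\left(-{M\over M_0}\right).
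\label{law}
\end{equation}
Precisely, the integral of eq.~(\ref{law}) gives the mean number of bubbles
in any fixed interval $0<x_1<M/M_0<x_2<\infty$ with a relative error that
tends to zero.

{\it The most probable paths.} The functional $F$ is continuously
differentiable on the space of continuous paths with the maximum norm. Its
derivative is $DF(\omega)\zeta=\int\pi\cdot d\zeta$, where $\pi$ solves the
second of eqs.~(\ref{inst}) with $\pi(N_f)=\nabla h$. It does not vanish
when $F=0$, so the infimum of the action over $F>0$ is also $I$.

Schilder's theorem~\cite{dz} says that the action has compact level sets,
and that $-\ep^2\ln{\rm Prob}(\omega\in A)$ is asymptotically at most the
infimum of the action over $A$ for open $A$, and at least this infimum for
closed $A$. Hence $\ep^2\ln\nu\to-I$. Moreover, if the point ${\bf x}=0$ is
baryon rich, its path $\omega$ lies near the compact set ${\cal M}$ of
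minimizers with probability tending to one. For $\eta\in{\cal M}$ the
Lagrange condition reads
\begin{equation}
DF(\eta)\zeta=\kappa(\eta)\,(\eta,\zeta),
\label{lagr}
\end{equation}
where $\kappa$ is positive and continuous on ${\cal M}$. Since
$\eta'=\pi/\kappa$ is bounded together with its derivative, integration by
parts shows that $(\eta,\zeta)$ is continuous in $\zeta$, uniformly on
${\cal M}$.

{\it The excess over the threshold.} Cover ${\cal M}$ by finitely many
balls of a small radius $\delta$ with centers $\eta_j\in{\cal M}$. Choose
Lipschitz functions $g_j(\omega)\ge0$, supported in these balls, whose sum
is one near ${\cal M}$. In the $j$-th ball put
$T=F(\omega)/[\ep^2\kappa(\eta_j)]$. Below $o_\delta$ stands for a quantity
that vanishes when $\ep\to0$ and then $\delta\to0$.

Consider the shift $u=s\ep^2\eta_j/2I$ with a fixed $s>0$. It changes $g_j$
by $O(\ep^2)$ and, by eq.~(\ref{lagr}), raises $T$ by $s(1+o_\delta)$. For
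any bounded functional ${\cal O}$ the Cameron-Martin formula gives
\begin{equation}
\E\,{\cal O}(\omega)=\E\left[{\cal O}(\omega+u)
\exp\left(-{(u,\omega)\over\ep^2}-{(u,u)\over2\ep^2}\right)\right],
\end{equation}
where $\E$ is the average over the noise. In the $j$-th ball the exponent
equals $-s(1+o_\delta)$. Take ${\cal O}=g_j$ for $T>\tau$ and ${\cal O}=0$
otherwise. If $s$ is slightly smaller than $\tau$, then $T(\omega+u)>\tau$
implies $T(\omega)>0$. If $s$ is slightly larger than $\tau$, the converse
holds. These two choices give an upper and a lower bound, which combine
into
\begin{equation}
\E[g_j;\,T>\tau]=e^{-\tau}(1+o_\delta)\,\E[g_j;\,T>0]+o(\nu).
\end{equation}
Summing over $j$, we find that at a baryon rich point $T$ has the limiting
density $e^{-T}$.

{\it The shape of a bubble.} Put ${\bf x}=\ep{\bf y}$ in
eq.~(\ref{noise}). The $l=0$ term is fixed by $\omega=\ep B_{00}$. The
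other terms are independent of $\omega$ and are not affected by the
condition $F(\omega)>0$. Uniformly for bounded ${\bf y}$,
\begin{equation}
\ep W(\ep{\bf y},N)=\omega(N)+\ep^2\left[
\sum_{i=1}^3{y_i\over\sqrt3}\int_{N_i}^Nk\,dB_i
-{y^2\over6}\int_{N_i}^Nk^2\,d\omega\right]+O(\ep^3)
\end{equation}
in probability, where $B_i$ are the three $l=1$ Brownian motions. Apply $F$
and use eq.~(\ref{lagr}) with $p=\eta_j'$. With
$\alpha^2={1\over3}\int k^2|p|^2dN=2Ik_*^2/3$ we obtain, again in
probability,
\begin{equation}
{h(\phi(\ep{\bf y},N_f))\over\ep^2\kappa(\eta_j)}
=T+\alpha\,{\bf y}\cdot{\bf Z}-{\alpha^2y^2\over2}+o_\delta
=T+{Z^2\over2}-{|\alpha{\bf y}-{\bf Z}|^2\over2}+o_\delta .
\label{parab}
\end{equation}
Here $Z_i=\int k\,p\cdot dB_i/(\sqrt3\alpha)$ are three standard Gaussian
variables, independent of $T$.

It follows that the bubble containing the origin is enclosed between two
concentric spheres whose radii have the same limit in units of $R_0$.
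Since $2\ep^2/\alpha^2=R_0^2$, this limit is given by
$x\equiv R^2/R_0^2=T+Z^2/2$. This sum has the density
$x^{3/2}e^{-x}/\Gamma(5/2)$.

{\it Counting.} A given point falls into a bubble with a probability
proportional to the volume of the bubble. By homogeneity, therefore,
\begin{equation}
dn={\nu\over(4\pi/3)R_0^3x^{3/2}}\;{x^{3/2}e^{-x}\over\Gamma(5/2)}\,dx
={\nu\,e^{-x}\over\pi^{3/2}R_0^3}\,dx .
\end{equation}
The inverse volume is bounded for $x_1<x<x_2$, so the limit may be taken
inside the average. This proves eq.~(\ref{law}).

Thus the spread of masses comes from the height of a single peak above the
threshold, and not from a spread of the formation times. The typical radius
is smaller than the correlation length $1/k_*$ by the factor $\sqrt{3/S}$.

\section{Large Bubbles at Arbitrary Abundance \label{large}}

The limit (\ref{law}) does not control masses far above $M_0$ at a given
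$\ep$. We now make no expansion at all. Let $P_f(R)$ be the probability
that at least a fraction $f$ of a given ball of radius $R$ is baryon rich.

Suppose that up to some moment $N_*\le N_f$ the second derivatives of $U$
with respect to the canonical fields form a matrix whose eigenvalues are at
least $3H^2\mu(N)$ at all field values. The function $\mu$ may be negative,
and nothing further is assumed for $N>N_*$. For the Coleman-Weinberg
potential one may take $3H^2\mu=m_{eff}^2-6e^{-13/6}\lambda_2\chi_0^2$.
Define
\begin{equation}
G(N)=\exp\left(-\int_N^{N_*}\mu\,dN'\right),\qquad
\langle X\rangle={\int_{N_i}^{N_*}G^2X\,dN\over\int_{N_i}^{N_*}G^2\,dN},
\label{g}
\end{equation}
\begin{equation}
q=\langle w(kR)\rangle,\qquad
w(z)=\min\left\{{5\over5+z^2},\,{2\over z^2}\right\}.
\label{q}
\end{equation}
Then for all $\ep$, all $R$ and $\nu<f\le1$,
\begin{equation}
P_f(R)\le\exp\left[-{D(f,\nu)\over q}\right],\qquad
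D(f,\nu)=f\ln{f\over\nu}+(1-f)\ln{1-f\over1-\nu}.
\label{bound}
\end{equation}
So the ball behaves as at least $1/q$ independent patches, however strong
the interaction. Put $\ell^2=\langle k^{-2}\rangle$. Since $5/(5+k^2R^2)$
is concave in $k^{-2}$, Jensen's inequality gives $1/q\ge1+R^2/5\ell^2$. In
particular,
\begin{equation}
P_1(R)\le\nu\,\exp\left[-{R^2\over5\ell^2}\ln{1\over\nu}\right],
\label{expb}
\end{equation}
which is an exponential in $M$ at all masses.

{\it Correlation of the noise in a ball.} Let $d\rho$ be the volume element
of the ball, normalized to one. We first show that for any vector function
$e({\bf x})$
\begin{equation}
\int\!\!\int d\rho\,d\rho'\,j_0(k|{\bf x}-{\bf x}'|)\,
e({\bf x})\cdot e({\bf x}')\le w(kR)\int d\rho\,|e|^2 .
\label{eig}
\end{equation}
By eq.~(\ref{noise}) the nonzero eigenvalues of this kernel are
$w_l=3z^{-3}\int_0^zt^2j_l^2(t)\,dt$, with $z=kR$. The Bessel recurrences
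give $t^2(j_{l-1}^2-j_{l+1}^2)=(2l+1)\,d(tj_l^2)/dt$. Hence
$w_{l-1}\ge w_{l+1}$, and the largest eigenvalue is one of
\begin{equation}
w_0={3\over2z^2}\left[1-j_0(2z)\right],\qquad
w_1={3\over2z^2}\left[1+j_0(2z)-2j_0^2(z)\right].
\end{equation}
Both are below $2/z^2$, because $j_0(2z)\ge-1/\pi$ and
$j_0(2z)-2j_0^2(z)\le|j_0(z)|-2j_0^2(z)\le1/8$. This proves
eq.~(\ref{eig}) for $z^2\ge10/3$, where $w=2/z^2$. For $z^2\le10/3$ we use
$j_0^2(t)\le1-t^2/3+2t^4/45$ and $|j_1(t)|\le t/3$. They give
$w_0\le1-z^2/5+2z^4/105$ and $w_1\le z^2/15$, and in this range both
expressions are at most $5/(5+z^2)$.

{\it Reduction to one point.} We will prove that for a bounded continuous
function $\psi$
\begin{equation}
\E\exp\int d\rho\,\psi(\phi({\bf x},N_f))\le
\left[\E\,e^{q\psi(\phi(0,N_f))}\right]^{1/q}.
\label{hyper}
\end{equation}
Put $\bar w=w(kR)$ for $N\le N_*$ and $\bar w=q$ afterwards. Since $w(kR)$
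decreases with $N$, we have $\bar w\ge w(kR)$ at all times. Let $V(\phi,N)$
solve
\begin{equation}
\partial_NV+b\cdot\nabla V+{\ep^2\over2}
\left(\nabla^2V+\bar w\,|\nabla V|^2\right)=0,\qquad V(\phi,N_f)=\psi(\phi).
\label{v}
\end{equation}
We may replace $w(kR)$ by a decreasing step function lying above it, and
refine the steps at the end of the argument. On each step $e^{\bar wV}$
obeys the linear backward Fokker-Planck equation, so a bounded classical
solution exists.

Consider $Y(N)=\int d\rho\,V(\phi({\bf x},N),N)$. By It\^o's formula and
eq.~(\ref{v}), its drift is $-{1\over2}\ep^2\bar w\int d\rho\,|\nabla V|^2$.
By eq.~(\ref{eig}), its quadratic variation grows at a rate not exceeding
$\ep^2\bar w\int d\rho\,|\nabla V|^2$. Therefore $e^Y$ has a non-positive
drift, and
\begin{equation}
\E\,e^{Y(N_f)}\le e^{V(0,N_i)}.
\label{super}
\end{equation}

{\it Loss of the early memory.} It remains to bound $V(0,N_i)$. For
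$N\le N_*$ the assumption on the potential implies that a variation
$\delta W$ of the noise changes the field by
\begin{equation}
|\delta\phi(N)|\le\ep\int_{N_i}^N{G(N')\over G(N)}|\delta W'|\,dN'
\le\sigma_N\,(\delta W,\delta W)^{1/2},\qquad
\sigma_N^2={\ep^2\over G^2(N)}\int_{N_i}^NG^2dN' .
\end{equation}
Let $\Ent(e^g)=\E(g\,e^g)-\E e^g\ln\E e^g$. Gross's
inequality~\cite{gross} for a functional $g$ of Brownian motion states that
$\Ent(e^g)\le{1\over2}\E(\|Dg\|^2e^g)$, with the gradient measured in the
norm $(\cdot,\cdot)^{1/2}$. For a function of $\phi(0,N)$ it thus gives
\begin{equation}
\Ent(e^g)\le{\sigma_N^2\over2}\,\E\left(|\nabla g|^2e^g\right).
\label{lsi}
\end{equation}

Let $q_N$ be the average of $\bar w$ over $[N_i,N]$ with the weight $G^2$
for $N\le N_*$, and let $q_N=q$ afterwards. For $N<N_*$ we have
$q_N'=\ep^2(\bar w-q_N)/\sigma_N^2\le0$. Put $g=q_NV(\phi(0,N),N)$ and
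$\Psi=q_N^{-1}\ln\E e^g$. Differentiation with the help of eq.~(\ref{v})
gives
\begin{equation}
\Psi'\;\E e^g={q_N'\over q_N^2}\,\Ent(e^g)
+{\ep^2\over2}(q_N-\bar w)\,\E\left(|\nabla V|^2e^g\right).
\end{equation}
For $N>N_*$ both terms vanish. For $N<N_*$, eq.~(\ref{lsi}) and $q_N'\le0$
show that the right-hand side is at least
\begin{equation}
{1\over2}\left[q_N'\sigma_N^2+\ep^2(q_N-\bar w)\right]
\E\left(|\nabla V|^2e^g\right)=0 .
\end{equation}
Hence $V(0,N_i)=\Psi(N_i)\le\Psi(N_f)$, which together with
eq.~(\ref{super}) proves eq.~(\ref{hyper}).

By monotone convergence eq.~(\ref{hyper}) holds also for the function equal
to $t>0$ where $h>0$ and to zero elsewhere. Markov's inequality then gives
$P_f\le e^{-tf}(1-\nu+\nu e^{qt})^{1/q}$. The infimum over $t$ is
eq.~(\ref{bound}).

{\it Sharpness.} The factor $1/q$ cannot be multiplied by any constant
larger than one. To see this, take the free field, $b=-\mu\phi$, with the
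threshold $|\phi|=\phi_c$ and $N_*=N_f$. Then $\nu=e^{-S}$, where
$S=\phi_c^2/2\sigma^2$ and $\sigma=\sigma_{N_f}$. Fix $f<1$ and small
numbers $z$ and $\xi$. Let $X$ be the part of $\phi(0,N_f)$ produced while
$kR<z$. Its variance per component is $q_z\sigma^2$, where $q_z$ is the
share of the weight $G^2$ in that period.

In the ball the field equals $X$ times a coefficient not smaller than
$1-z^2/6$, plus an independent Gaussian remainder with variance at most
$\sigma^2$. The remainder exceeds $\xi\phi_c$ in a mean fraction of the
ball not larger than $e^{-\xi^2S}$. For large $S$ this fraction is
therefore below $1-f$ with probability at least $1/2$, and
\begin{equation}
P_f(R)\ge{1\over2}\exp\left[-{S\,(1+\xi)^2\over q_z\,(1-z^2/6)^2}\right].
\end{equation}
If the weight $G^2$ is spread over more and more e-folds at fixed $q$, then
$q_z\to q$. Thus for long windows and large $S$ the ratio $\ln P_f/\ln\nu$
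lies asymptotically between $f/q$ and $1/q$, and these values merge as
$f\to1$. In this limit $\nu^{1/q}$ is the Gaussian estimate used in
refs.~\cite{hk,kkmn}. Eq.~(\ref{expb}) and its parent (\ref{bound}) show
what survives of that estimate in an interacting theory.

\section{Flat Directions \label{val}}

The first potential in eq.~(\ref{us}) has a large negative curvature on the
ridges between the valleys, so eq.~(\ref{bound}) is of little use for it.
However, its self-interaction never pushes the field outwards:
\begin{equation}
\phi\cdot b\le-\mu(N)|\phi|^2,\qquad \mu=m_{eff}^2/3H^2 .
\label{rad}
\end{equation}
Consider any potential that obeys the inequality in eq.~(\ref{rad}) for all
$N\le N_f$, with the baryon rich region defined by $|\phi(N_f)|>\phi_c$.
Take $N_*=N_f$ in eqs.~(\ref{g}) and (\ref{q}), and put
$\sigma^2=\ep^2\int G^2dN$ and $S_c=\phi_c^2/2\sigma^2$. Then for $fS_c>1$
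\begin{equation}
P_f(R)\le\exp\left[-{fS_c-1-\ln(fS_c)\over q}\right].
\label{vbound}
\end{equation}

To prove this, choose $0<t<1/q\sigma^2$ and set $V=V_2|\phi|^2/2+V_0$, with
\begin{equation}
V_2={tG^2\over1-tQ},\qquad V_0=\ep^2\int_N^{N_f}V_2\,dN',\qquad
Q=\ep^2\int_N^{N_f}G^2w(kR)\,dN' .
\end{equation}
We have $V_2'=2\mu V_2-\ep^2wV_2^2$ and $V_0'=-\ep^2V_2$. By
eq.~(\ref{rad}), the left-hand side of eq.~(\ref{v}) with $\bar w=w(kR)$ is
then non-positive, and eq.~(\ref{super}) remains true. Since $w(kR)$
decreases with $N$, one has $Q\le qs$, where $s=\ep^2\int_N^{N_f}G^2dN'$.
Therefore
\begin{equation}
\ln\E\exp\left({t\over2}\int d\rho\,|\phi|^2\right)\le V_0(N_i)\le
\int_0^{\sigma^2}{t\,ds\over1-tqs}=-{1\over q}\ln(1-tq\sigma^2).
\end{equation}
A filling fraction $f$ requires $\int d\rho\,|\phi|^2\ge f\phi_c^2$.
Markov's inequality with $1-tq\sigma^2=1/fS_c$ gives eq.~(\ref{vbound}).

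The parameters of the spectrum (\ref{law}) can also be found explicitly for
the potential with valleys. Eqs.~(\ref{inst}) and (\ref{rad}) give
$\phi_c\le\int G|p|\,dN\le(2I\int G^2dN)^{1/2}$. Equality requires
$|p|\propto G$ and is reached along the bottom of a valley. Hence $S=S_c$,
and all minimizers have $k_*^2=\langle k^2\rangle$.

Let the inflaton pass $\Phi_1$ at the moment $N_1$ with constant velocity,
and let $m_0^2<0$. With $n=N-N_1$,
\begin{equation}
\mu=c\,(n^2-\Delta^2),\qquad c={\lambda\dot\Phi^2\over3H^4},\qquad
c\Delta^2=-{m_0^2\over3H^2}.
\end{equation}
We impose the threshold $|\chi|=\chi_c$ when the window closes, at
$n=\Delta$, and define
\begin{equation}
J_r=\int_{N_i-N_1}^{\Delta}dn\,
\exp\left[{2c\over3}(n-\Delta)^2(n+2\Delta)+rn\right].
\end{equation}
These integrals converge as $N_i\to-\infty$. With $k_1=k(N_1)$ we find
\begin{equation}
S={4\pi^2\chi_c^2\over H^2J_0},\qquad
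M_0={3J_0\over SJ_2}\,M(1/k_1),\qquad
\ell^2={J_{-2}\over k_1^2J_0}.
\label{expl}
\end{equation}
So the slope of the spectrum and the exponent of its normalization are
fixed by the Lagrangian. For $f=1$ and large $S$, eq.~(\ref{vbound}) and
$1/q\ge1+R^2/5\ell^2$ guarantee a decay at least as fast as
$\exp[-3M/(5k_*^2\ell^2M_0)]$, up to a relative correction of order
$\ln S/S$ in the exponent. For a short window $k_*\ell$ is close to one.
The slope (\ref{law}) then persists as an upper bound at all masses, within
a factor close to $3/5$.

\section{Primordial Black Holes and Dark Matter \label{pbh}}

We take the collapse criterion from the literature. A bubble with an
asymmetry of order unity becomes a black hole if its mass exceeds
$M_c\approx(10-20)\,\Ms$~\cite{hk,dp}. In the limit of rare bubbles the
black holes then have the spectrum (\ref{law}) cut off below $M_c$, and
their mean mass is $M_c+M_0$.

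The heavy end is governed by the state of the field before the window.
Suppose that the curvature of the potential is at least $3H^2\mu_0>0$ until
a moment $N_a$, and let $M_a=M(1/k(N_a))$. We use eq.~(\ref{bound}) with
$N_*=N_a$ and $\mu=\mu_0$. The average $q$ only grows when $N_i$ is moved
to $-\infty$, so
\begin{equation}
q\le2\mu_0\int_0^\infty dn\,e^{-2\mu_0n}
\min\left\{1,\,{2M_a\over M}e^{2n}\right\}.
\end{equation}
For $M>2M_a$ this gives
\begin{equation}
\ln{1\over P_f}\ge D(f,\nu)\times
\begin{cases}
(1-\mu_0)\,(M/2M_a)^{\mu_0}, & 0<\mu_0<1,\\
M/6M_a, & \mu_0=3/2 .
\end{cases}
\label{tail}
\end{equation}
We do not use larger $\mu_0$, because $3/2$ is the largest damping rate of
a real super-horizon mode.

Eq.~(\ref{tail}) also bounds the number of objects. Consider disjoint balls
with radii between $R$ and $1.1R$, each filled to a fraction at least $f$.
Any ball of radius $1.2R$ centered within $0.1R$ of one of their centers is
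filled to at least $f'=f/1.2^3$. Their number density therefore satisfies
\begin{equation}
n\le{P_{f'}(1.2R)\over(4\pi/3)(0.1R)^3}.
\label{num}
\end{equation}
At fixed $f'>\nu$ and any $\mu_0>0$, this falls faster than every
log-normal function of $M$.

For an illustration take $\mu_0=3/2$, $f=1/2$ and $\nu\le10^{-6}$. Then
$D(f',\nu)\ge f'\ln(1/\nu)-\ln2>3.3$, and
$P_{f'}(1.2R)\le\exp(-0.79M/M_a)$. The observable universe has a radius of
$1.4\cdot10^{10}$~pc, so for $R\ge1$~pc the expected number of such objects
in it is at most $\exp(77-0.79M/M_a)$. Summing over the radii, we find that
for $M_a\ge0.2\,\Ms$ the expected number with $M>100M_a$ is below $0.2$.

Thus a compact bubble of $10^6\Ms$ requires $M_a\gtrsim10^4\Ms$. The fit of
ref.~\cite{d01}, $\gamma=0.14$ and $M_1=0.5\,\Ms$, suppresses this mass
only by about $e^{-29}$. For $M_a=10\,\Ms$ the suppression is in fact
stronger than $\exp(-7\cdot10^4)$.

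A large region might also collapse when it is only sparsely filled, since
the density contrast of baryon rich matter at re-entry grows as
$M^{1/2}$~\cite{hk}. As an estimate of the required filling take
$f=(M_c/M)^{1/2}$ with $M_c=20\,\Ms$. With the same $\mu_0$ and $\nu$, and
with $D\ge f'[\ln(f'/\nu)-1]$, eq.~(\ref{num}) gives at $M=10^6\Ms$
\begin{equation}
n\lesssim2\cdot10^{13}\,{\rm Mpc}^{-3}\,\exp(-4\cdot10^3\Ms/M_a).
\end{equation}
Even through this channel, one such object per large galaxy,
$n\sim10^{-2}\,{\rm Mpc}^{-3}$, needs $M_a\gtrsim100\,\Ms$.

These conclusions have definite limits. They are derived from
eq.~(\ref{lang}), which is not accurate for a field heavier than $H$ and
ignores the motion of the bubble walls. The law (\ref{law}) is a limit at a
fixed window, and we have not bounded its error at finite $S$. The first
neglected term in eq.~(\ref{parab}) suggests that it needs $Sk_*^4$ to be
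much larger than the mean of $k^4$ with the weight $|p|^2$. A window
lasting many e-folds, or a second minimum that is present long before it,
can give a broad spectrum which eq.~(\ref{logn}) may fit over a finite
range. In that case $M_a$ is large, and the bounds (\ref{bound}) and
(\ref{vbound}) remain valid under their stated conditions. Super-heavy
black holes are therefore possible in this model, but they do not come
automatically as the tail of a stellar-mass population. It would be useful
to compare the exponential spectrum with the observed masses of merging
black holes.

\end{document}
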